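\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\F}{\mathbb F}
\newcommand{\Hs}{H_{\mathrm{s}}}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Hom}{Hom}

\begin{document}

\title[Stable cohomology of extraspecial groups]{Short proofs of two theorems on the stable cohomology of extraspecial groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Bogomolov, B\"ohning and Pirutka proved that the kernel of inflation to an extraspecial group of order $p^{1+2m}$ in stable cohomology is generated in degree two if $p>m$, and that this fails for a group of order $2^{1+6}$. We give short elementary proofs of both results. As a supplement we show that generation in degree two holds exactly when $m\le 2p-2$.
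\end{abstract}

\maketitle

\section{Introduction and statement of the theorems}\label{sIntro}

Fix an algebraically closed field $k$ and a prime $p\neq \operatorname{char} k$. All cohomology will have coefficients in $\Z/p$. Given a finite $p$-group $G$, choose a faithful finite-dimensional representation $W$ of $G$ over $k$ and put $L=k(W)^G$. Then $G$ is a quotient of the absolute Galois group of $L$, so there is a ring homomorphism $H^*(G)\to H^*(L)$ to Galois cohomology.

\begin{definition}
The \emph{stable cohomology} $\Hs^*(G)$ is the image of $H^*(G)$ in $H^*(L)$.
\end{definition}

As a quotient of $H^*(G)$ it is independent of $W$ \cite[Thm.~6.8]{Bo05} and functorial in $G$. For an abelian $p$-group $A$, the cup product gives a natural isomorphism
\begin{equation}\label{fAbelian}
\Lambda^*\Hom(A,\Z/p)\simeq \Hs^*(A),
\end{equation}
see \cite[Example after Remark 6.10]{Bo05}.

\begin{definition}
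A finite $p$-group $G$ is \emph{extraspecial} if its center $Z$ has order $p$ and $E=G/Z$ is elementary abelian and nontrivial.
\end{definition}

For such a group, identify $Z$ with $\F_p$. The commutator induces a symplectic form $\omega$ on the $\F_p$-vector space $E$, so $|G|=p^{1+2m}$ with $m\ge1$. By \eqref{fAbelian} we may view $\omega$ as an element of $\Hs^2(E)$. Let $\pi\colon G\to E$ be the projection, and consider the graded ideal
\[
K^G=\ker\bigl(\pi^*\colon \Hs^*(E)\to \Hs^*(G)\bigr).
\]
Bogomolov, B\"ohning and Pirutka \cite{BBP} asked when $K^G$ is generated by its degree two part $K^G_2$. Closely related questions appear in \cite[\S 9]{TY11}, and there is a later discussion in \cite[\S 9]{Ya24}. Our purpose is to give simple proofs of the two main results of \cite{BBP}, which are Theorems 1.4 and 1.5 there.

\begin{theorem}\label{tMain1}
If $G$ is extraspecial of order $p^{1+2m}$ and $p>m$, then $K_2^G=\langle\omega\rangle$ and $K^G$ is generated by $\omega$.
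\end{theorem}

\begin{theorem}\label{tMain2}
If $G$ is extraspecial of order $2^{1+6}$, then $K_2^G=\langle\omega\rangle$, but $K^G$ is not generated by $K_2^G$. This applies in particular to the preimage $G_0\subset\mathrm{Spin}_7(k)$ of the group of diagonal matrices in $\mathrm{SO}_7(k)$.
\end{theorem}

In \cite{BBP} the second theorem is stated for $G=G_0$ and $k=\C$, and Remark 3.7 there predicts similar examples for every prime. A small addition to our arguments confirms this and gives the exact bound.

\begin{theorem}\label{tSharp}
If $G$ is extraspecial of order $p^{1+2m}$, then $K^G$ is generated by $K_2^G$ if and only if $m\le 2p-2$.
\end{theorem}

This supplement is proved last. It uses the Merkurjev--Suslin theorem, which plays no part in the proofs of Theorems \ref{tMain1} and \ref{tMain2}.

\begin{remark}
Here is how our arguments relate to earlier work.
\begin{enumerate}
\item
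We take from \cite{BBP} the reduction of Theorem \ref{tMain1} to the statement that a form vanishing on all totally isotropic subspaces is divisible by $\omega$. In characteristic zero this is a classical consequence of the Lefschetz--Lepage decomposition. For $p>m$ it is derived in \cite{BBP} from an $\mathfrak{sl}_2$-decomposition in characteristic $p$, a dimension formula of De Bruyn \cite{DB09}, and an irreducibility theorem of Premet and Suprunenko \cite{PS83}. We need none of the three. Induction, through the familiar passage from $E$ to $e^\perp/\langle e\rangle$, shows that such a form is invariant modulo $\omega$ under the symplectic group. We then average it over a subgroup of order prime to $p$.
\item
The class $\zeta$ used for Theorem \ref{tMain2} is also taken from \cite{BBP}. There it is shown to become unramified on $G_0$, and its vanishing is deduced from Kordonskii's theorem that generically free linear $\mathrm{Spin}_7$-quotients are stably rational \cite{Ko00}. We observe that it is the product of the classes of two quaternion algebras with a common slot. The existence of that slot is a case of a theorem of Albert \cite{Al72}; we include a short proof, for which we claim no novelty.
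\item
Beyond the basic properties of $\Hs^*$ recalled above, the proofs of Theorems \ref{tMain1} and \ref{tMain2} use only textbook facts: the generation of symplectic groups by transvections, the description of $H^2(E)$, Kummer theory, and the first properties of quaternion algebras.
\end{enumerate}
\end{remark}

\section{Some symplectic linear algebra}\label{sLinAlg}

Let $(E,\omega)$ be a symplectic space of dimension $2m$ over $\F_p$. We regard $\Lambda=\Lambda^*E^\vee$ as the algebra of alternating forms on $E$ and omit the sign $\wedge$. Choose coordinates $x_1,y_1,\dots,x_m,y_m$ such that
\[
\omega=z_1+\dots+z_m,\qquad z_i=x_iy_i .
\]
The $z_i$ commute and have square zero. Hence their elementary symmetric polynomials $\gamma_s=\sum_{i_1<\dots<i_s}z_{i_1}\cdots z_{i_s}$ satisfy
\begin{equation}\label{fGamma}
\omega\gamma_s=(s+1)\gamma_{s+1},\qquad \omega^s=s!\,\gamma_s .
\end{equation}
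A subspace of $E$ is \emph{totally isotropic} if $\omega$ restricts to zero on it. Let $N(E)\subset\Lambda$ be the graded ideal of forms that restrict to zero on every totally isotropic subspace. It is stable under $\Sp(E)$, contains the ideal $(\omega)$, and is zero in degree $0$.

\begin{lemma}\label{lInvariant}
Suppose that $N(E')=(\omega')$ for symplectic spaces $(E',\omega')$ of dimension $2m-2$. Then $\Sp(E)$ acts trivially on $N(E)/(\omega)$.
\end{lemma}

\begin{proof}
The group $\Sp(E)$ is generated by the transvections $\tau(v)=v+\lambda(v)e$, where $0\ne e\in E$ and $\lambda$ is a linear form with kernel $e^\perp$ \cite[Thm.~3.25]{Ar57}. Let $\alpha\in N(E)$ be homogeneous and put $\beta=\alpha(e,\cdot,\dots,\cdot)$. Expanding $\alpha(\tau v_1,\dots,\tau v_r)$ and dropping the terms in which $e$ occurs more than once gives
\[
\tau^*\alpha=\alpha+\lambda\beta .
\]
The form $\beta$ vanishes when one of its arguments is $e$, so $\beta|_{e^\perp}$ descends to a form $\beta'$ on the symplectic space $E'=e^\perp/\langle e\rangle$. The preimage of a totally isotropic subspace of $E'$ is totally isotropic and contains $e$, so $\beta$ vanishes on it. Thus $\beta'\in N(E')=(\omega')$, and $\beta|_{e^\perp}$ is a multiple of $\omega|_{e^\perp}$. Restriction of forms to $e^\perp$ is surjective with kernel $(\lambda)$. Therefore $\beta\in(\omega,\lambda)$, and $\lambda\beta\in(\omega)$.
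\end{proof}

\begin{proposition}\label{pDivisible}
If $p>m$, then $N(E)=(\omega)$.
\end{proposition}

\begin{proof}
We use induction on $m$, the case $m=0$ being trivial. Let $C\subset \mathrm{SL}_2(\F_p)$ be $\{\pm1\}$ if $p$ is odd, and the subgroup of order $3$ if $p=2$. Let
\[
H=C^m\rtimes S_m\subset\Sp(E),
\]
where the $i$-th copy of $C$ acts on the pair $(x_i,y_i)$ and $S_m$ permutes the pairs. The order of $H$ is prime to $p$. So by Lemma \ref{lInvariant}, every $\alpha\in N(E)$ is congruent modulo $(\omega)$ to the $H$-invariant form $|H|^{-1}\sum_{h\in H}h^*\alpha$, which has no constant term.

The $C$-invariants in $\Lambda^*\langle x_i,y_i\rangle$ are spanned by $1$ and $z_i$. Hence the $C^m$-invariants in $\Lambda=\bigotimes_i\Lambda^*\langle x_i,y_i\rangle$ have as a basis the products of distinct $z_i$, and the $H$-invariants are spanned by $\gamma_0,\dots,\gamma_m$. For $1\le s\le m$ we have $\gamma_s=\omega^s/s!\in(\omega)$. Thus $\alpha\in(\omega)$.
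\end{proof}

In degree two no condition on $p$ is needed.

\begin{lemma}\label{lDegreeTwo}
Every $2$-form $\alpha\in N(E)$ is a scalar multiple of $\omega$.
\end{lemma}

\begin{proof}
Write $\alpha(u,v)=\omega(Tu,v)$ with $T\in\operatorname{End}(E)$. If $v\in u^\perp$, then $\langle u,v\rangle$ is totally isotropic, so $\omega(Tu,v)=0$. Hence $Tu\in u^{\perp\perp}=\langle u\rangle$ for all $u$, and $T$ is a scalar.
\end{proof}

\section{Proofs of the main theorems}\label{sProofs}

Let $G$ be extraspecial. By \eqref{fAbelian} we have $\Hs^*(E)=\Lambda$, and we keep the notation of Section \ref{sLinAlg}.

\begin{lemma}\label{lSandwich}
We have $(\omega)\subset K^G\subset N(E)$ and $K_2^G=\langle\omega\rangle$.
\end{lemma}

\begin{proof}
The group $H^2(E)$ is spanned by cup products and Bocksteins of classes of degree one. The Bocksteins are represented by symmetric cocycles. They vanish in $\Hs^2(E)$, because $H^1(F,\Z/p^2)\to H^1(F,\Z/p)$ is surjective for every field $F\supset k$ by Kummer theory. It follows that the image in $\Lambda^2E^\vee$ of any $2$-cocycle $f$ is the form $f(u,v)-f(v,u)$. For the cocycle of the extension $G\to E$ this form is $\omega$. That cocycle becomes a coboundary on $G$, so $\omega\in K^G$.

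If $A\subset E$ is totally isotropic, then $\tilde A=\pi^{-1}(A)$ is abelian and surjects onto $A$. So $\Hs^*(A)\to\Hs^*(\tilde A)$ is injective by \eqref{fAbelian}. A class in $K^G$ vanishes on $\tilde A\subset G$, hence on $A$. Thus $K^G\subset N(E)$, and the last assertion follows from Lemma \ref{lDegreeTwo}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain1}]
By Lemma \ref{lSandwich} and Proposition \ref{pDivisible}, $(\omega)\subset K^G\subset N(E)=(\omega)$.
\end{proof}

We turn to $p=2$. Let $F$ be a field containing $k$, and write $(a)\in H^1(F)=F^*/F^{*2}$ for the class of $a\in F^*$. Recall that $H^2(F)$ is the $2$-torsion of the Brauer group of $F$, and that $(a)(b)$ is the class of the quaternion algebra $(a,b)$ \cite[\S\S 4.4, 4.7]{GS06}. Since $-1$ is a square in $F$, we have $(c)(c)=(c)(-1)=0$ for all $c\in F^*$.

\begin{lemma}[cf.\ Albert \cite{Al72}]\label{lAlbert}
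Let $Q_1,Q_2,Q_3$ be quaternion algebras over $F$ with $[Q_1]+[Q_2]+[Q_3]=0$ in $H^2(F)$. Then $[Q_2][Q_3]=0$ in $H^4(F)$.
\end{lemma}

\begin{proof}
We may assume that $Q_2$ is a division algebra, since otherwise $[Q_2]=0$. As $(c)(c)=0$, it suffices to write $Q_2\simeq(c,d_2)$ and $Q_3\simeq(c,d_3)$ with the same $c$.

Let $Q_1=(a,b)$. If $a$ is a square, then $Q_2\simeq Q_3$ and we are done. Otherwise $F'=F(\sqrt a)$ is a quadratic extension splitting $Q_1$, so we may identify $Q_2\otimes_FF'$ and $Q_3\otimes_FF'$ with a single $F'$-algebra $Q$. For $i=2,3$, conjugation of $F'/F$ induces a ring automorphism $\sigma_i$ of $Q$ of order two, with fixed ring $Q_i$ and with $\sigma_i(\sqrt a)=-\sqrt a$.

The automorphism $\sigma_2\sigma_3$ is $F'$-linear, so by the Skolem--Noether theorem it is conjugation by some $g\in Q^*$. It therefore fixes some $u\in Q\setminus F'$: take $u=g$ if $g\notin F'$, and any $u\notin F'$ otherwise. Put $\bar u=\sigma_2u=\sigma_3u$. The elements
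\[
u+\bar u,\qquad \sqrt a\,(u-\bar u)
\]
are fixed by both $\sigma_i$, so they lie in $Q_2\cap Q_3$. Since $u\notin F'$, one of them is not in $F$. As $Q_2$ is a division algebra, this element generates a quadratic field $F(\sqrt c)\subset Q_2\cap Q_3$. A quaternion algebra containing $F(\sqrt c)$ is of the form $(c,d)$, which finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{tMain2}]
By Lemma \ref{lSandwich}, $K_2^G$ is spanned by $\omega=z_1+z_2+z_3$. So the $z_i=x_iy_i$ map to the classes of three quaternion algebras over $L=k(W)^G$ with sum zero. By Lemma \ref{lAlbert}, the class $\zeta=z_2z_3$ lies in $K^G$. It is not a multiple of $\omega$, because in $\Lambda$ we have
\[
\omega^2=2\gamma_2=0,\qquad \omega\zeta=z_1z_2z_3\neq0 .
\]

It remains to recall why $G_0$ is extraspecial of order $2^{1+6}$. In the Clifford algebra on an orthonormal basis $\epsilon_1,\dots,\epsilon_7$, it consists of the elements $\pm\epsilon_I=\pm\prod_{i\in I}\epsilon_i$ with $|I|$ even, and $G_0/\{\pm1\}\simeq(\Z/2)^6$. If $I\ne\emptyset$, we can choose $i\in I$ and, since $7$ is odd, $j\notin I$. Then $\epsilon_I$ anticommutes with $\epsilon_i\epsilon_j$. So the center is $\{\pm1\}$.
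\end{proof}

Both theorems of \cite{BBP} are now proved, and we end with the supplement.

\begin{proof}[Proof of Theorem \ref{tSharp}]
By Lemma \ref{lSandwich}, the question is whether $K^G=(\omega)$.

\smallskip
\noindent\textbf{Step 1.} \emph{If $m\le 2p-2$, then $N(E)=(\omega)$, and hence $K^G=(\omega)$.}
We continue the induction of Proposition \ref{pDivisible}. Let $m=b+(p-1)$ with $1\le b\le p-1$, and put $\eta=z_1+\dots+z_b$. This time we average over $C^m\rtimes(S_b\times S_{p-1})$, which has order prime to $p$. The same computation shows that its invariants are spanned by the products $\eta^i(\omega-\eta)^j$. Since $\eta^{b+1}=0$, Lemma \ref{lInvariant} implies that a homogeneous $\alpha\in N(E)$ is congruent modulo $(\omega)$ to $c\eta^s$ for some $c\in\F_p$ and $s\le b$. As $2b\le m$, the equations
\[
x_{b+i}=x_i,\quad y_{b+i}=-y_i\quad(1\le i\le b),\qquad x_j=y_j=0\quad(j>2b)
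\]
define a totally isotropic subspace with coordinates $x_1,y_1,\dots,x_b,y_b$. The form $\eta^s$ is nonzero on it, because $s\le b<p$. Hence $c=0$.

\smallskip
\noindent\textbf{Step 2.} \emph{If $m\ge 2p-1$, then $\gamma_p\in K^G\setminus(\omega)$.}
As suggested in \cite[Remark 3.7]{BBP}, we exploit the relation $\omega^p=0$. By \eqref{fGamma},
\[
\omega^{p-1}\gamma_p=(p+1)(p+2)\cdots(2p-1)\,\gamma_{2p-1}\ne0,
\]
so $\gamma_p\notin(\omega)$. Now fix an isomorphism $\mu_p(k)\simeq\Z/p$. We use two results on the Milnor $K$-theory of the field $L\supset k$.
\begin{enumerate}
\item[(a)] The norm residue ring homomorphism $h\colon K^M_*(L)/p\to H^*(L)$ is bijective in degree two (Merkurjev--Suslin \cite{MS82}).
\item[(b)] If $t_1,\dots,t_m\in K^M_2(L)/p$ are symbols, then $\sum_{i_1<\dots<i_s}t_{i_1}\cdots t_{i_s}\in K^M_{2s}(L)/p$ depends only on the element $t_1+\dots+t_m$; in particular, for $s\geq1$ it vanishes when that element does. These are the divided powers of Kahn \cite{Ka00}, based on work of Revoy; see \cite[Prop.~2.2]{Vi09}. For $p=2$ one needs $-1$ to be a square in $L$, which is the case here.
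\end{enumerate}
By Kummer theory, $\pi^*z_i=h(t_i)$ for certain symbols $t_i$. Since $\pi^*\omega=0$, (a) gives $t_1+\dots+t_m=0$. Applying (b) with $s=p$, and then $h$, we obtain $\pi^*\gamma_p=0$.
\end{proof}

\end{document}
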